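\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry,mathpazo}
\usepackage{amssymb,setspace}
\usepackage[breaklinks,colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\zb}{\overline{z}}
\newcommand{\wb}{\overline{w}}
\newcommand{\xb}{\overline{x}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sumprime}{\sideset{}{'}\sum}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\onehalfspace

\title[Compactness of Hankel operators on forms]{A necessary and sufficient condition for compactness of Hankel operators on forms}
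\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be a bounded convex domain in $\C^n$. We show that the Hankel operator
$H^q_\varphi$ on $(0,q)$--forms with symbol $\varphi\in C(\Dc)$ is compact if and only if
$\varphi$ is holomorphic along the $(q+1)$--dimensional varieties in $b\D$. This answers a
question of \c{C}elik, \c{S}ahuto\u{g}lu, and Straube, and it holds on all bounded domains
with bounded intrinsic geometry and $C^0$ boundary. On bounded $\C$--convex domains we then
drop continuity of the symbol as well. For $q\geq 1$ and any $\varphi\in L^2_{loc}(\D)$, we
determine the norm and the essential norm of $H^q_\varphi$, up to constants that depend only
on $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper takes up a question left open by \c{C}elik, \c{S}ahuto\u{g}lu, and Straube in
\cite{CSS2}. Let $\D\subset\C^n$ be bounded and convex, and let $\varphi\in C(\Dc)$. They
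proved in \cite[Theorem 1]{CSS1} that compactness of the Hankel operator $H^q_\varphi$ on
$(0,q)$--forms forces $\varphi$ to be holomorphic along the $(q+1)$--dimensional varieties in
the boundary. In \cite[Theorem 1]{CSS2} they proved the converse for $\varphi\in C^1(\Dc)$,
and they asked whether continuity is enough (\cite[Remark 2]{CSS2}). Zimmer subsequently
settled the case $q=0$, on the larger class of domains with bounded intrinsic geometry and
$C^0$ boundary (\cite[Theorem 1.4]{Z2}). For $q=0$ he also characterized the square
integrable symbols with compact or bounded Hankel operator (\cite[Theorems 1.2 and 1.7]{Z2}),
extending work of Luecking \cite{Lu} and Li \cite{Li}. For $q\geq1$, both problems appear to
have remained open. We solve the first on Zimmer's class of domains, and the second on all
bounded $\C$--convex domains.

Our notation follows \cite{CSS2}. The $\dbar$--closed forms in $L^2_{(0,q)}(\D)$ make up
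$K^2_{(0,q)}(\D)$, those with holomorphic coefficients make up $A^2_{(0,q)}(\D)$, and $P_q$
is the orthogonal projection onto $K^2_{(0,q)}(\D)$. For $\varphi\in L^\infty(\D)$,
\begin{equation}\label{def}
H^q_\varphi f=\varphi f-P_q(\varphi f),\qquad f\in K^2_{(0,q)}(\D).
\end{equation}
The essential norm $\|T\|_e$ is the distance from $T$ to the compact operators, and $\B^m$
is the unit ball in $\C^m$.

A domain has \emph{bounded intrinsic geometry} (\cite{Z1}) if it carries a complete K\"ahler
metric, with bounded sectional curvature and positive injectivity radius, that is comparable
to the Levi form of a $C^2$ function whose gradient is bounded in this metric. Examples are
the bounded convex and $\C$--convex domains, the strongly pseudoconvex domains, the
pseudoconvex domains of finite type in $\C^2$, and the bounded homogeneous domains. We call a
holomorphic embedding $F:\B^m\to b\D$ \emph{accessible} if it is a locally uniform limit of
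holomorphic maps $\B^m\to\D$.

\begin{theorem}\label{T1}
Let $\D\subset\C^n$ be a bounded domain with bounded intrinsic geometry,
$\varphi\in C(\Dc)$, and $0\leq q\leq n-1$. The following are equivalent.
\begin{itemize}
\item[(i)] $H^q_\varphi$ is compact on $K^2_{(0,q)}(\D)$.
\item[(ii)] $H^q_\varphi$ is compact on $A^2_{(0,q)}(\D)$.
\item[(iii)] $\varphi\circ F$ is holomorphic for every accessible embedding
$F:\B^{q+1}\to b\D$.
\end{itemize}
\end{theorem}

Suppose that $b\D$ is $C^0$, that is, $\D$ is locally the region above the graph of a
continuous function. Then small pieces of a variety in $b\D$ can be translated into $\D$, so
that every embedding is locally accessible. This gives the answer to the question in
\cite{CSS2}.

\begin{corollary}\label{C1}
Let $\D\subset\C^n$ be a bounded convex domain or, more generally, a bounded domain with
bounded intrinsic geometry and $C^0$ boundary. Let $\varphi\in C(\Dc)$ and $0\leq q\leq n-1$.
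Then $H^q_\varphi$ is compact if and only if $\varphi\circ F$ is holomorphic for every
holomorphic embedding $F:\B^{q+1}\to b\D$.
\end{corollary}

We turn to arbitrary symbols. For $\varphi\in L^2_{loc}(\D)$, let $H^q_\varphi f$ be the
solution of minimal $L^2$ norm of $\dbar s=\dbar(\varphi f)$, whenever a square integrable
solution exists. This agrees with \eqref{def} if $\varphi f$ is square integrable. We set
$\|H^q_\varphi\|=\infty$ unless $H^q_\varphi$ is defined and bounded on all of
$K^2_{(0,q)}(\D)$.

Recall that $\D$ is \emph{$\C$--convex} if its nonempty intersections with complex lines are
connected and simply connected. Convex domains are $\C$--convex. For $z\in\D$, let
$\tau_j(z)$ be the largest radius of a $j$--dimensional complex affine ball that is centered
at $z$ and contained in $\D$. Thus $\delta(z):=\tau_n(z)$ is the boundary distance. Put
\[
D(z,t)=\{z+v:\ |v|<t/2\text{ and }z+\zeta v\in\D\text{ for all }|\zeta|\leq2\}.
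\]
This set has roughly the shape of a polydisc with radii $\min(t,\tau_j(z))$. Write $|E|$ for
the volume of $E$ and $\langle u\rangle_E$ for the mean of $u$ over $E$, and set
\[
\osc(\varphi,E)=\inf\left\{\langle|\varphi-h|^2\rangle_E^{1/2}:\ h\text{ holomorphic on }E\right\},
\qquad G_\varphi(z,t)=\osc(\varphi,D(z,t)).
\]
Finally, let $\mathcal A_q=\{(z,t):z\in\D,\ 0<t\leq\tau_{q+1}(z)\}$.

\begin{theorem}\label{T2}
Let $\D\subset\C^n$ be a bounded $\C$--convex domain, $\varphi\in L^2_{loc}(\D)$, and
$1\leq q\leq n-1$. Then
\begin{equation}\label{norm}
\|H^q_\varphi\|\approx\sup_{(z,t)\in\mathcal A_q}G_\varphi(z,t).
\end{equation}
When these quantities are finite,
\begin{equation}\label{essnorm}
\|H^q_\varphi\|_e\approx\limsup_{(z,t)\in\mathcal A_q,\ t\delta(z)\to0}G_\varphi(z,t).
\end{equation}
The constants depend only on $n$. In particular, $H^q_\varphi$ is compact on
$K^2_{(0,q)}(\D)$ if and only if $G_\varphi$ is bounded on $\mathcal A_q$ and tends to zero
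there as $t\delta(z)\to0$.
\end{theorem}

No regularity of the boundary is assumed. Earlier essential norm estimates on convex domains
(\cite{CuS}) concern $q=0$, $C^1$ domains in $\C^2$, and $C^1$ symbols that are harmonic on
the discs in the boundary. Theorem \ref{T2} also gives a version, for the Bergman projection
on forms, of the commutator theorems of Coifman--Rochberg--Weiss \cite{CRW} and Uchiyama
\cite{Uch}.

\begin{corollary}\label{C2}
Let $\D$ and $q$ be as in Theorem \ref{T2}, and let $\varphi\in L^\infty(\D)$. Then
\eqref{norm} and \eqref{essnorm} hold with $H^q_\varphi$ replaced by the commutator
$[\varphi,P_q]$ on $L^2_{(0,q)}(\D)$, and with $G_\varphi(z,t)$ replaced by the mean
oscillation $\langle|\varphi-\langle\varphi\rangle_D|^2\rangle_D^{1/2}$, where $D=D(z,t)$.
\end{corollary}

\begin{remark}
For $q=0$, only sets of a fixed size in the Bergman metric enter (\cite{Z2}). For $q\geq1$,
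all small scales are needed, because closed forms can have small support. For example, let
$\varphi$ be the characteristic function of a ball that is relatively compact in $\D$. Then
$H^q_\varphi$ is compact on $A^2_{(0,q)}(\D)$. It is not compact on $K^2_{(0,q)}(\D)$ for
$q\geq1$, because $G_\varphi(z,t)$ stays away from zero when $z$ is on the boundary of the
ball and $t\to0$. So (i) and (ii) in Theorem \ref{T1} are not equivalent for bounded symbols.
\end{remark}

\begin{remark}
Corollary \ref{C1} fails in both directions on general smooth bounded pseudoconvex domains.
There are such domains with no discs in the boundary that carry noncompact Hankel operators
with smooth symbols; see the discussion after Theorem 2 in \cite{CSS1}. Wang, Yuan, and Zhang
\cite{WYZ} recently found one with a disc in the boundary and compact $\dbar$--Neumann
operator $N_1$, so that $H^0_\varphi$ is compact for all $\varphi\in C(\Dc)$. We do not know
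an analogue of Theorem \ref{T2} for all domains with bounded intrinsic geometry.
\end{remark}

The proof of Theorem \ref{T1}, in Section \ref{S2}, combines Zimmer's charts with the
observation from \cite{CSS2} that only the directions of small eigenvalues of the Bergman
metric matter. Patching local holomorphic approximations of the symbol goes back to
\cite{Lu,Li}, and is also the method of \cite{Z2}. Theorem \ref{T2} is proved in Sections
\ref{S3} and \ref{S4}. The geometric facts used there are essentially contained in
\cite{NPZ,Z1}. The main new step is Proposition \ref{P1}. It is a relative of the div--curl
lemma of \cite{CLMS} that holds uniformly on boxes of arbitrary eccentricity. Its proof
uses the stopping time argument of John and Nirenberg \cite{JN} and Lipschitz truncation
(\cite{AF,Haj}).

\section{Proof of Theorem \ref{T1}}\label{S2}

The idea is the following. At form level $q$, the size of $\dbar\varphi$ should be measured in
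the Bergman metric with its $q$ smallest eigenvalues raised to the size of the next one. On a
Bergman ball near the boundary there are two possibilities. If this next eigenvalue is large,
then a fixed smooth approximation of $\varphi$ has small $\dbar$. If not, the ball is close to
a variety of dimension at least $q+1$, and $\varphi$ is close to a holomorphic function.
These approximations can be patched.

We start with a lemma that serves both theorems. Let $\D$ be bounded and pseudoconvex, and
let $\lambda\in C^2(\D)$ have positive definite Levi form $g$, with
\begin{equation}\label{sbg}
|\partial\lambda(v)|^2\leq C_0\,g(v),\qquad v\in\C^n.
\end{equation}
Let $\sigma_1\leq\cdots\leq\sigma_n$ be the eigenvalues of $g$. For $0\leq q\leq n-1$ and a
$(0,q+1)$--form $\alpha$, written at each point in an orthonormal eigenbasis, set
\[
g^q(v)=g(v)+\sigma_{q+1}|v|^2,\qquad
|\alpha|_*^2=\sumprime_{|J|=q+1}\frac{|\alpha_J|^2}{\sum_{j\in J}\sigma_j}.
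\]
Also set $\mu(\alpha)=\inf\{\|s\|_{L^2(\D)}:\dbar s=\alpha\}$, so that
$\|H^q_\varphi f\|=\mu(\dbar(\varphi f))$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] If $a$ is a $(0,1)$--form with $|a(\overline v)|^2\leq M^2g^q(v)$ for all $v$, and
$f$ is a $(0,q)$--form, then $|a\wedge f|_*^2\leq2nM^2|f|^2$.
\item[(b)] If $\alpha$ is $\dbar$--closed with coefficients in $L^2_{loc}(\D)$, then
$\mu(\alpha)^2\leq8nC_0\int_\D|\alpha|_*^2$.
\item[(c)] If such forms $\alpha_i$ tend to zero weakly in $L^2$ on every compact subset of
$\D$, then for every compact $L\subset\D$,
\[
\limsup_{i\to\infty}\mu(\alpha_i)^2\leq8nC_0\limsup_{i\to\infty}\int_{\D\setminus L}|\alpha_i|_*^2.
\]
\end{itemize}
\end{lemma}

Part (b) is a Donnelly--Fefferman estimate. The argument below is that of Berndtsson and
Charpentier \cite{BC}.

\begin{proof}
The hypothesis in (a) says that $\sum_j|a_j|^2/(\sigma_j+\sigma_{q+1})\leq M^2$. If $j\in J$
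and $|J|=q+1$, then $\sum_{i\in J}\sigma_i\geq(\sigma_j+\sigma_{q+1})/2$. Also,
$|(a\wedge f)_J|^2\leq n\sum_{j\in J}|a_j|^2|f_{J\setminus j}|^2$. Summing over $J$ gives (a).

For (b), let $U\Subset\D$ be pseudoconvex and $c=1/(4nC_0)$. Let $s$ be the minimal solution
of $\dbar s=\alpha$ in $L^2(U,e^{-c\lambda})$. Then $se^{c\lambda}$ is orthogonal to
$\ker\dbar$ in $L^2(U,e^{-2c\lambda})$. It therefore satisfies H\"ormander's estimate
$\int|u|^2e^{-2c\lambda}\leq(2c)^{-1}\int|\dbar u|_*^2e^{-2c\lambda}$ for minimal solutions
$u$ (\cite[Chapter VIII, Theorem 6.1]{Dem}). With (a) and \eqref{sbg}, this gives
\[
\int_U|s|^2\leq\frac1{2c}\int_U|\alpha+c\,\dbar\lambda\wedge s|_*^2
\leq\frac1c\int_U|\alpha|_*^2+\frac12\int_U|s|^2.
\]
Absorb the last term, let $U$ exhaust $\D$, and take a weak limit.

For (c), choose a pseudoconvex $U$ with $L\subset U\Subset\D$, and $\chi\in C_0^\infty(U)$
with $0\leq\chi\leq1$ and $\chi=1$ on $L$. The canonical solutions $u_i$ of
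$\dbar u_i=\alpha_i$ on $U$ tend to zero weakly in $L^2(U)$. They are bounded in
$W^1_{loc}(U)$ by interior ellipticity, so they tend to zero in $L^2_{loc}(U)$. Now apply (b)
to $\alpha_i-\dbar(\chi u_i)=(1-\chi)\alpha_i-\dbar\chi\wedge u_i$.
\end{proof}

We will use (c) together with the standard fact that $\|T\|_e$ is the supremum of
$\limsup\|Tf_i\|$ over weakly null sequences $(f_i)$ in the unit ball.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $B_\D$ be the Bergman kernel and $d$ the Bergman distance. The following facts are from
\cite[Theorems 1.2, 1.8, 5.1, 9.1, 10.1]{Z1}; they are collected in \cite[Section 3]{Z2}.
Constants in this proof may depend on $\D$.
\begin{itemize}
\item[(Z1)] $\D$ is pseudoconvex and $d$ is complete. There is a $\lambda$ as in \eqref{sbg}
whose Levi form $g$ is comparable to the Bergman metric. The Bergman and Kobayashi metrics are
comparable.
\item[(Z2)] For $\zeta\in\D$ there is a holomorphic embedding $\Phi_\zeta:\B^n\to\D$ with
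$\Phi_\zeta(0)=\zeta$, $g(\Phi_\zeta'v)\approx|v|^2$, and
$B_\D(\zeta,\zeta)|\det\Phi_\zeta'(0)|^2\approx1$, uniformly in $\zeta$. The set
$V_\zeta=\Phi_\zeta(\frac12\B^n)$ contains the $d$--ball about $\zeta$ of a fixed radius $r_0$.
\item[(Z3)] For $r,R>0$, the number of points of an $r$--separated set in a $d$--ball of
radius $R$ is bounded by a constant $C(r,R)$.
\end{itemize}
If $\zeta_i\to b\D$, then the sets $\Phi_{\zeta_i}(\B^n)$ leave every compact subset of $\D$,
by completeness. Hence a subsequence of $(\Phi_{\zeta_i})$ converges locally uniformly to a
holomorphic map $\Phi:\B^n\to b\D$.

(iii)$\Rightarrow$(i). We first claim that if such a limit $\Phi$ has rank at least $q+1$
somewhere, then $\varphi\circ\Phi$ is holomorphic. Let $x$ be a point where the rank is at
least $q+1$. Choose a basis of $\C^n$ consisting of vectors outside the kernel of $\Phi'(x)$.
Each of them lies in a $(q+1)$--dimensional subspace on which $\Phi'(x)$ is injective. On
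small balls near $x$ parallel to these subspaces, $\Phi$ is an accessible embedding. By (iii),
$\varphi\circ\Phi$ is separately holomorphic, hence holomorphic, near $x$. The remaining
points form a proper analytic subset of $\B^n$, which is removable for the continuous function
$\varphi\circ\Phi$. This proves the claim.

Let $(\zeta_\nu)$ be a maximal $r_0/3$--separated sequence, and write $\Phi_\nu,V_\nu$ for
$\Phi_{\zeta_\nu},V_{\zeta_\nu}$. By (Z3), $\zeta_\nu\to b\D$ and the $V_\nu$ have bounded
overlap. Normalizing the functions $\max(0,2r_0/3-d(\cdot,\zeta_\nu))$ gives a locally
Lipschitz partition of unity $(\chi_\nu)$, with $\chi_\nu$ supported in $V_\nu$ and
$|d\chi_\nu(v)|^2\lesssim g(v)$.

Fix $\ep>0$ and $\widetilde\varphi\in C^\infty(\C^n)$ with
$|\varphi-\widetilde\varphi|\leq\ep$ on $\Dc$. For all but finitely many $\nu$ there is a
smooth $\psi_\nu$ on $V_\nu$ with
\begin{equation}\label{localapprox}
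|\varphi-\psi_\nu|\leq\ep,\qquad|\dbar\psi_\nu(\overline v)|^2\leq\ep^2g^q(v).
\end{equation}
Indeed, otherwise $\Phi_\nu\to\Phi$ along a sequence of indices for which no $\psi_\nu$
exists. If $\Phi$ has rank at least $q+1$ somewhere, then the holomorphic function
$\psi_\nu=\varphi\circ\Phi\circ\Phi_\nu^{-1}$ satisfies \eqref{localapprox} for large $\nu$.
If $\Phi$ has rank at most $q$ everywhere, then the $(q+1)$st largest singular value of
$\Phi_\nu'$ tends to zero uniformly on $\frac12\B^n$. By (Z2), this singular value is
comparable to $\sigma_{q+1}^{-1/2}\circ\Phi_\nu$. So $\psi_\nu=\widetilde\varphi$ satisfies
\eqref{localapprox} for large $\nu$. Both cases give a contradiction.

Put $\psi_\nu=\widetilde\varphi$ for the exceptional indices, and let
$\psi=\sum\chi_\nu\psi_\nu$. Then $|\varphi-\psi|\leq\ep$, and
\[
\dbar\psi=\sum_\nu(\psi_\nu-\varphi)\dbar\chi_\nu+\sum_\nu\chi_\nu\dbar\psi_\nu.
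\]
Thus $\dbar\psi$ is locally bounded, and $|\dbar\psi(\overline v)|^2\lesssim\ep^2g^q(v)$
almost everywhere outside a compact set. Apply parts (a) and (c) of Lemma \ref{L1} to
$\alpha_i=\dbar\psi\wedge f_i$, with $(f_i)$ weakly null in $K^2_{(0,q)}(\D)$. The result is
$\|H^q_\psi\|_e\lesssim\ep$. Hence $\|H^q_\varphi\|_e\lesssim\ep$ for every $\ep$, and
$H^q_\varphi$ is compact.

(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let the embedding $F$ be the limit of $F_i:\B^{q+1}\to\D$. It suffices
to show that $\varphi\circ F$ is holomorphic near $0$. Put $\zeta_i=F_i(0)$ and
$\Phi_i=\Phi_{\zeta_i}$. By (Z1) and the distance decreasing property of the Kobayashi metric,
$F_i$ maps a fixed neighborhood of $0$ into $V_{\zeta_i}$. After passing to a subsequence,
$\Phi_i\to\Phi$ and $\Phi_i^{-1}\circ F_i\to\Psi$. Then $F=\Phi\circ\Psi$ near $0$, and
$\Psi(0)=0$. In particular, $\Phi$ has rank at least $q+1$ at $0$.

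Let $k_i=B_\D(\cdot,\zeta_i)/B_\D(\zeta_i,\zeta_i)^{1/2}$ and
$\widetilde k_i=(k_i\circ\Phi_i)\det\Phi_i'$. The $\widetilde k_i$ are bounded in $L^2(\B^n)$,
and $|\widetilde k_i(0)|\approx1$ by (Z2). So we may assume that they converge locally
uniformly to a function $\widetilde k$ with $\widetilde k(0)\neq0$. For $|I|=q$, the forms
$s_i=H^q_\varphi(k_i\,d\zb_I)$ lie in a compact subset of $L^2_{(0,q)}(\D)$. Therefore
$\int_{V_{\zeta_i}}|s_i|^2\to0$. The derivatives $\Phi_i'$ are uniformly bounded on
$\frac12\B^n$, so $(\det\Phi_i')\Phi_i^*s_i\to0$ in $L^2(\frac12\B^n)$. On the other hand,
\[
\dbar\big((\det\Phi_i')\Phi_i^*s_i\big)
=\dbar\big((\varphi\circ\Phi_i)\,\widetilde k_i\,\Phi_i^*d\zb_I\big).
\]
In the limit, $\dbar(\varphi\circ\Phi)\wedge\Phi^*d\zb_I=0$ near $0$, in the sense of
distributions, for every $I$. Some $q+1$ components of $\Phi$ are part of a holomorphic
coordinate system at $0$. Letting $I$ run through the $q$--element subsets of these, we get
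$\dbar(\varphi\circ\Phi)=0$ near $0$. So $\varphi\circ F=\varphi\circ\Phi\circ\Psi$ is
holomorphic near $0$.
\end{proof}

\section{Proof of Theorem \ref{T2}: the lower bounds}\label{S3}

From now on $\D$ is bounded and $\C$--convex, and all implied constants depend only on $n$. To
get the lower bounds, we test $H^q_\varphi$ on closed forms that are concentrated on $D(z,t)$.
This shows that $\dbar\varphi$ is small in $W^{-1}$ once $D(z,t)$ is rescaled to unit size.
The condition $t\leq\tau_{q+1}(z)$ is what lets the estimate survive the rescaling.

For $z\in\D$ and $0<t\leq\infty$, set
\[
|v|_z=\inf\{1/r:\ z+\zeta v\in\D\text{ for }|\zeta|<r\},\qquad
|v|_{z,t}=\max(|v|_z,|v|/t),
\]
and $D_a(z,t)=\{w:|w-z|_{z,t}<a\}$. Then $D(z,t)=D_{1/2}(z,t)$.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(a)] $|\cdot|_z$ is a norm. If $|w-z|_z\leq a<1$, then
$(1-a)|v|_w\leq|v|_z\leq(1+a)|v|_w$. Consequently
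$(1-a)\tau_j(z)\leq\tau_j(w)\leq(1+a)\tau_j(z)$.
\item[(b)] Given $z$ and $t$, there are unitary coordinates and
$\rho_1\geq\cdots\geq\rho_n>0$ with $|v|_{z,t}\approx\max_j|v_j|/\rho_j$. There is also a
holomorphic function $k$ on $\D\cap\{|w-z|<t\}$ with $|k|\approx1$ on $D_{3/4}(z,t)$ and
$\int|k|^2\lesssim|D(z,t)|$.
\item[(c)] The function $\lambda(z)=\log B_\D(z,z)$ satisfies \eqref{sbg} with $C_0$
depending only on $n$, and $|v|^2_{z,\tau_{q+1}(z)}\leq16\,g^q(v)$ at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two properties of $\C$--convex domains (\cite[Section 2.3]{APS}). Each point outside
$\D$ lies on a complex hyperplane that misses $\D$; in particular, $\D$ is pseudoconvex. And
the image of $\D$ under a nonzero linear functional is simply connected.

Let $\Lambda_z$ be the compact set of linear functionals $\ell$ with $1\notin\ell(\D-z)$. By
the first property, $|v|_z=\max_{\ell\in\Lambda_z}|\ell(v)|$. The map
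$\ell\mapsto\ell/(1-\ell(w-z))$ is a bijection from $\Lambda_z$ to $\Lambda_w$. This gives (a).

For (b), let $\Lambda=\Lambda_z\cup\{\ell:\|\ell\|\leq1/t\}$, so that
$|v|_{z,t}=\max_{\ell\in\Lambda}|\ell(v)|$. Choose $\ell_1,\ldots,\ell_n\in\Lambda$ for which
$J=|\det(\ell_1,\ldots,\ell_n)|$ is maximal. By Cramer's rule, each $\ell\in\Lambda$ is a
combination of the $\ell_j$ with coefficients of modulus at most one. Hence
\begin{equation}\label{cramer}
\max_j|\ell_j(v)|\leq|v|_{z,t}\leq\sum_j|\ell_j(v)|,\qquad|D(z,t)|\approx J^{-2}.
\end{equation}
Diagonalizing the Hermitian form $\sum|\ell_j|^2$ gives the coordinates and the $\rho_j$.

If $\ell_j\in\Lambda_z$, let $X_j=\ell_j(\D-z)$; otherwise let $X_j$ be the unit disc. Then
$X_j$ is simply connected and omits $1$, and by \eqref{cramer} it contains the unit disc. Let
$F_j$ map $X_j$ conformally onto the unit disc, with $F_j(0)=0$. The Schwarz lemma and Koebe's
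theorem give $1/4\leq|F_j'(0)|\leq1$. By the distortion theorem, $|F_j'(\zeta)|\approx1$ for
$|\zeta|\leq3/4$. Put $k(w)=\prod_jF_j'(\ell_j(w-z))$. Then $|k|\approx1$ on $D_{3/4}(z,t)$,
and a change of variables gives $\int|k|^2\leq\pi^nJ^{-2}$.

For (c), recall that the Bergman metric dominates the Carath\'eodory metric. Apply this to the
functions $F(\ell(\cdot-z))$, where $0\neq\ell\in\Lambda_z$ and $F$ is the Riemann map of
$\ell(\D-z)$ with $F(0)=0$. Koebe's theorem then gives $|v|_z^2\leq16g(v)$. On the span of the
first $q+1$ eigenvectors of $g$, it follows that $|v|_z^2\leq16\sigma_{q+1}|v|^2$. So
$\tau_{q+1}^{-2}\leq16\sigma_{q+1}$, and the second assertion in (c) follows.

Next, $B_\D(z,z)\approx|D(z,\infty)|^{-1}$. The upper bound is the mean value property, and
the lower bound comes from (b) with $t=\infty$. By (a), for $w\in D(z,\infty)$,
\[
|B_\D(w,z)|^2\leq B_\D(w,w)B_\D(z,z)\lesssim B_\D(z,z)^2.
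\]
Cauchy's estimate for $\zeta\mapsto B_\D(z+\zeta v,z)$ gives
$|\partial\lambda(v)|\lesssim|v|_z\leq4g(v)^{1/2}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T2}]
Assume that $H^q_\varphi$ is bounded. Fix $(z,t)\in\mathcal A_q$, and write $D=D(z,t)$ and
$D'=D_{3/4}(z,t)$. Use the coordinates $w$ from Lemma \ref{L2}(b), centered at $z$. We have
$|v|_{z,t}\geq|v|/t$, with equality on a subspace of dimension $q+1$. This subspace contains a
nonzero vector with $v_1=\cdots=v_q=0$. Therefore
\begin{equation}\label{axes}
\rho_1\lesssim t\lesssim\rho_{q+1}.
\end{equation}

Fix $\chi\in C_0^\infty(\B^n)$ equal to one on $\frac34\B^n$. For a multi-index $I=(i,I')$ of
length $q$ with entries in $\{1,\ldots,q+1\}$, set
\[
f_I=k\,\dbar\big(\chi(w/t)\,\wb_i\,d\wb_{I'}\big),
\]
extended by zero to $\D$. Then $f_I\in K^2_{(0,q)}(\D)$, $\|f_I\|^2\lesssim|D|$, and
$f_I=k\,d\wb_I$ on $D'$. Thus $s^I=(H^q_\varphi f_I)/k$ satisfies
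$\dbar s^I=\dbar\varphi\wedge d\wb_I$ on $D'$. Given $j\in\{1,\ldots,n\}$, choose $I$ with
$j\notin I$. Comparing the coefficients of $d\wb_j\wedge d\wb_I$ gives
\[
\frac{\partial\varphi}{\partial\wb_j}
=\sum_{p\in I\cup\{j\}}\pm\frac{\partial}{\partial\wb_p}s^I_{(I\cup\{j\})\setminus\{p\}}.
\]
By \eqref{axes}, $\rho_j\lesssim\rho_p$ for each $p$ in this sum. So in the coordinates
$x_j=w_j/\rho_j$, we have on $D'$
\begin{equation}\label{divform}
\frac{\partial\varphi}{\partial\xb_j}=\sum_{p}\frac{\partial a_{jp}}{\partial\xb_p},
\qquad|a_{jp}|\lesssim\sum_I|H^q_\varphi f_I|.
\end{equation}

In these coordinates, $D$ is convex with diameter $\lesssim1$, and $D'$ contains the
$c$--neighborhood of $D$, for some $c=c(n)>0$. Let $\Gamma$ be the fundamental solution of the
Laplacian times a cutoff function that is supported in $c\B^n$ and equals one near $0$. Then
$\Delta\Gamma$ is the Dirac mass minus a function $\gamma\in C_0^\infty(c\B^n)$. On $D$,
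\eqref{divform} gives
\[
\varphi-\varphi*\gamma=4\sum_{j,p}\frac{\partial^2\Gamma}{\partial x_j\partial\xb_p}*a_{jp},
\qquad
\frac{\partial(\varphi*\gamma)}{\partial\xb_j}=\sum_p\frac{\partial\gamma}{\partial\xb_p}*a_{jp}.
\]
The second derivatives of $\Gamma$ have bounded Fourier transforms, because $\Delta\Gamma$
does. So both right hand sides have $L^2(D)$ norm $\lesssim\sum\|a_{jp}\|_{L^2(D')}$. By
H\"ormander's theorem on $D$, the distance from $\varphi*\gamma$ to the holomorphic functions
is $\lesssim\|\dbar(\varphi*\gamma)\|_{L^2(D)}$. Returning to the coordinates $w$, we obtain
\begin{equation}\label{lower}
|D|\,G_\varphi(z,t)^2\lesssim\sum_I\int_{D'}|H^q_\varphi f_I|^2.
\end{equation}
Since $\|f_I\|^2\lesssim|D|$, this gives $G_\varphi(z,t)\lesssim\|H^q_\varphi\|$.

Now let $T$ be any compact operator from $K^2_{(0,q)}(\D)$ to $L^2_{(0,q)}(\D)$. As
$t\delta(z)\to0$, we have $\rho_n\approx\min(t,\delta(z))\to0$, and so $|D'|\to0$. By
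compactness, $\int_{D'}|Tf|^2\to0$ uniformly for $\|f\|\leq1$. Hence \eqref{lower} gives
$\limsup G_\varphi(z,t)\lesssim\|H^q_\varphi-T\|$. Take the infimum over $T$.
\end{proof}

\section{Proof of Theorem \ref{T2}: the upper bounds}\label{S4}

We solve $\dbar s=\dbar(\varphi f)$ on boxes comparable to the sets $D(z,\tau_{q+1}(z))$, and
patch the solutions with Lemma \ref{L1}. On a box, the plan is to split $f$ into bounded
closed pieces that live on smaller boxes. For each piece, we subtract from $\varphi$ a
holomorphic function adapted to that smaller box. This does not change $\dbar(\varphi f)$.

Let $r_1\geq\cdots\geq r_n$ be integer powers of $2$, and set
\[
Q=\{w:|\re w_j|,|\im w_j|<r_j\text{ for all }j\},\qquad
U=\Big\{w:\sum_j|w_j|^2/r_j^2<18n\Big\}.
\]
If $r\leq r_1$ is a power of $2$, a \emph{box of scale $r$} is a translate of
\[
\{w:|\re w_j|,|\im w_j|<\min(r,r_j)\text{ for all }j\}
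\]
that is contained in $Q$. For a box $R$, denote by $3R$ its dilate about its center. Note that
$3R\subset3Q\subset U$.

\begin{proposition}\label{P1}
Let $\varphi\in L^2(U)$, and suppose that $\osc(\varphi,3R)\leq M$ for all boxes $R$. If
$q\geq1$ and $f\in K^2_{(0,q)}(U)$, then there is a form $s$ on $Q$ with
\[
\dbar s=\dbar(\varphi f),\qquad\|s\|_{L^2(Q)}\lesssim M\|f\|_{L^2(U)}.
\]
The constant does not depend on $r_1,\ldots,r_n$.
\end{proposition}

\begin{proof}
We may assume that $M=1$. For a square integrable closed form $f$ on $Q$, let
$\beta(f)\in[0,\infty]$ be the least $L^2(Q)$ norm of a solution of
$\dbar s=\dbar(\varphi f)$. Then $\beta$ is subadditive,
$\beta(f\wedge d\wb_K)\leq\beta(f)$, and $\beta(hf)\leq\sup_Q|h|\,\beta(f)$ for bounded
holomorphic $h$. Moreover, $\beta$ is lower semicontinuous on $L^2(Q)$: if $f_i\to f$, then
$\varphi f_i\to\varphi f$ in $L^1(Q)$, and we can take a weak limit of solutions.

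\emph{Step 1: higher integrability.} For each box $R$, fix $h_R$ holomorphic on $3R$ with
$\langle|\varphi-h_R|^2\rangle_{3R}\leq1$. We claim that
\begin{equation}\label{JN}
\langle|\varphi-h_R|^4\rangle_R\lesssim1.
\end{equation}
Halving the longest sides of a box of scale $r$ splits it, up to a null set, into at most
$4^n$ boxes of scale $r/2$. Repeating this gives the descendants of $R$. Let
$C_1=2\cdot3^{4n}$, and let $R_i$ be the maximal descendants with
$\langle|\varphi-h_R|\rangle_{3R_i}>C_1$. The sets $3R_i$ lie in $3R$, and they are translates
of a nested family of symmetric convex sets. Vitali's argument therefore gives a disjoint
subfamily whose triples cover them all. Hence
\[
\sum_i|R_i|\leq\frac{3^{2n}}{C_1}\int_{3R}|\varphi-h_R|\leq\frac{|R|}2.
\]
By Lebesgue's theorem, $|\varphi-h_R|\leq C_1$ almost everywhere on $R\setminus\bigcup R_i$.
The parent of $R_i$ was not selected, so $\langle|\varphi-h_R|\rangle_{3R_i}\leq4^nC_1$. Thus
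$\langle|h_{R_i}-h_R|\rangle_{3R_i}\leq4^nC_1+1$. By the submean value property,
$|h_{R_i}-h_R|\leq C_2$ on $R_i$, for some $C_2=C_2(n)\geq C_1$. It follows that
\[
\omega(y)=\sup_R\frac{|\{w\in R:|\varphi-h_R|>y\}|}{|R|}
\]
satisfies $\omega(y+C_2)\leq\omega(y)/2$ for $y\geq0$. So $\omega$ decays exponentially, and
\eqref{JN} follows.

\emph{Step 2: for a function $u\in W^1(Q)$, $\beta(\dbar u)\lesssim\|\nabla u\|_{L^2(Q)}$.}
By density and lower semicontinuity, we may assume that $u\in C^\infty(\overline Q)$ and that
$u$ is not constant. Regard $Q$, with the Euclidean distance, as a metric measure space. A
ball $W$ of radius $r$ in this space is convex, and $|W|\approx\prod_j\min(r,r_j)^2$. So the
doubling constant depends only on $n$, and $W$ is contained in a box $R$ with
$|R|\lesssim|W|$. Integration along segments gives the Poincar\'e inequality
$\langle|u-\langle u\rangle_W|\rangle_W\lesssim r\langle|\nabla u|\rangle_W$.

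Let $m$ be the maximal function of $|\nabla u|$ in this space. It is bounded and lower
semicontinuous, and $\|m\|_{L^2(Q)}\lesssim\|\nabla u\|_{L^2(Q)}$. Summing the Poincar\'e
inequality over shrinking balls gives (see \cite{Haj,HKST})
\begin{equation}\label{hajlasz}
|u(x)-u(y)|\lesssim|x-y|\,(m(x)+m(y)),\qquad x,y\in Q.
\end{equation}
Normalize $u$ so that $\langle m^2\rangle_Q=1$. For $k\geq0$, the open set $E_k=\{m>2^k\}$ is
then not all of $Q$. By \eqref{hajlasz}, the restriction of $u$ to $Q\setminus E_k$ has an
extension $u_k$ to $Q$ with Lipschitz constant $\lesssim2^k$. For large $k$, $E_k$ is empty
and $u_k=u$.

Fix $k$, and take a Whitney cover of $E_k$ in $Q$ (\cite[Section 4.1]{HKST}). It consists of
balls $W_i\subset E_k$ with bounded overlap, whose radii $d_i$ are comparable to their
distances from $Q\setminus E_k$. It comes with a locally finite partition of unity $(\chi_i)$
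on $E_k$, where $\chi_i$ vanishes outside $W_i$ and has Lipschitz constant $\lesssim1/d_i$.
The function $u_{k+1}-u_k$ vanishes on $Q\setminus E_k$, so it is $O(2^kd_i)$ on $W_i$.
Consequently $u_{k,i}=\chi_i(u_{k+1}-u_k)$ has Lipschitz constant $\lesssim2^k$. Also,
$\sum_i\dbar u_{k,i}=\dbar(u_{k+1}-u_k)$ almost everywhere, because the gradient of a
Lipschitz function vanishes almost everywhere on its zero set.

Choose a box $R\supset W_i$ with $|R|\lesssim|W_i|$, and let $h_i=h_R$. Define
\[
s_k=\sum_i(\varphi-h_i)\,\dbar u_{k,i}.
\]
Then $s_k$ vanishes almost everywhere outside $E_k$. By \eqref{JN} and bounded overlap,
\begin{equation}\label{L4}
\int_Q|s_k|^4\lesssim2^{4k}|E_k|\leq2^{3k}\int_{E_k}m.
\end{equation}
The series $\sum_i\dbar(h_iu_{k,i})$ converges in $L^2(Q)$ to
$\varphi\,\dbar(u_{k+1}-u_k)-s_k$, so this form is closed. Therefore
\[
s=(\varphi-h_Q)\,\dbar u_0+\sum_{k\geq0}s_k
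\]
solves $\dbar s=\dbar(\varphi\,\dbar u)$. The first term has squared norm $\lesssim|Q|$. At a
given point, only those $k$ with $2^k<m$ contribute to the sum. Hence
$|\sum s_k|^2\lesssim m^{1/2}\sum2^{-k/2}|s_k|^2$. The Cauchy--Schwarz inequality and
\eqref{L4} now give
\[
\int_Q\Big|\sum_ks_k\Big|^2
\lesssim\sum_k2^{-k/2}\Big(\int_{E_k}m\Big)^{1/2}\Big(\int_Q|s_k|^4\Big)^{1/2}
\lesssim\sum_k2^k\int_{E_k}m\lesssim\int_Qm^2.
\]
Since $|Q|=\int_Qm^2\lesssim\|\nabla u\|^2_{L^2(Q)}$, Step 2 is complete.

\emph{Step 3: for a function $u\in L^2(U)$ with $\dbar u\in L^2_{(0,1)}(U)$,
$\beta(\dbar u)\lesssim\|\dbar u\|_{L^2(U)}$.} One cannot control $\nabla u$ by $\dbar u$
uniformly in the $r_j$, even after subtracting a holomorphic function from $u$. We get around
this by splitting off holomorphic factors in the short directions.

Unmarked norms in this step are taken on the polydisc $\{|w_j|<4r_j\}\subset U$. Let $\pi_j$ be
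the Bergman projection of the $j$th disc, acting in the variable $w_j$. It commutes with
$\pi_i$ and with $\partial/\partial\wb_i$ for $i\neq j$. Write
\[
u=\pi_1\cdots\pi_nu+\sum_{p=1}^nu^p,\qquad u^p=(Id-\pi_p)\pi_{p+1}\cdots\pi_nu.
\]
The first term is holomorphic. The function $u^p$ is holomorphic in $w_{p+1},\ldots,w_n$, and
$\|\dbar u^p\|\leq\|\dbar u\|$. H\"ormander's estimate in the variable $w_p$ gives
$\|u^p\|\lesssim r_p\|\dbar u\|$. Expand
\[
u^p=\sum_a u^p_a(w_1,\ldots,w_p)\,e_a,\qquad e_a=\prod_{j>p}\Big(\frac{w_j}{4r_j}\Big)^{a_j},
\]
and let $c_a=\prod_{j>p}(a_j+1)^{1/2}$. By orthogonality of the monomials,
\[
\|\dbar u^p_a\|+r_p^{-1}\|u^p_a\|\lesssim c_a\|\dbar u\|.
\]
Choose a cutoff function $\chi(w_1,\ldots,w_p)$, compactly supported in
$\{|w_j|<4r_j,\ j\leq p\}$, with $\chi=1$ on $Q$ and $|\nabla\chi|\lesssim1/r_p$. This is
possible because $r_j\geq r_p$ for $j\leq p$. For compactly supported functions on $\C^p$, the
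$L^2$ norms of the gradient and of $\dbar$ are comparable. Applied to $\chi u^p_a$, this gives
$\|\nabla u^p_a\|_{L^2(Q)}\lesssim c_a\|\dbar u\|$. On $Q$ we have $|e_a|\leq2^{-|a|}$ and
$\dbar u=\sum_{p,a}e_a\dbar u^p_a$. So by Step 2,
\[
\beta(\dbar u)\leq\sum_{p,a}2^{-|a|}\beta(\dbar u^p_a)
\lesssim\sum_{p,a}2^{-|a|}c_a\|\dbar u\|\lesssim\|\dbar u\|.
\]

\emph{Step 4: forms.} Let $u=\sum'_Ku_K\,d\wb_K$ be the canonical solution of $\dbar u=f$ on
the ellipsoid $U$. Then
\[
f=\sumprime_K\dbar u_K\wedge d\wb_K,\qquad
\sumprime_K\|\dbar u_K\|^2_{L^2(U)}\leq\|f\|^2_{L^2(U)}.
\]
The inequality is trivial for $q=1$. For $q\geq2$ we have $u\in\ker\dbar^*$, and it follows
from the Morrey--Kohn--H\"ormander formula and density of smooth forms
(\cite[Propositions 2.3 and 2.4]{Str}). Step 3, applied to each $u_K$, gives
$\beta(f)\lesssim\|f\|_{L^2(U)}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T2}]
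Assume that $G_\varphi$ is bounded on $\mathcal A_q$. For $0<\eta\leq\infty$, set
\[
\theta(z)=\tau_{q+1}(z)\min\big(1,\eta/\delta(z)\big),\qquad
M_\eta=\sup\{G_\varphi(z,t):z\in\D,\ 0<t\leq\theta(z)\}.
\]
Then $M_\infty$ is the right hand side of \eqref{norm}. Since $t\leq\theta(z)$ implies
$t\delta(z)\leq\eta\diam\D$, the limit of $M_\eta$ as $\eta\to0$ is at most the right hand
side of \eqref{essnorm}. It thus suffices to show that $\|H^q_\varphi\|\lesssim M_\infty$, and
that $\|H^q_\varphi\|_e\lesssim M_\eta$ for finite $\eta$.

Write $\|v\|_z=|v|_{z,\theta(z)}$. By Lemma \ref{L2}(a), these norms vary slowly: if
$\|w-z\|_z\leq1/10$, then $w\in\D$, and both $\theta(w)/\theta(z)$ and $\|v\|_w/\|v\|_z$ lie
between $1/2$ and $2$.

For $z\in\D$, take the coordinates and the $\rho_j$ from Lemma \ref{L2}(b), with
$t=\theta(z)$. Let $\kappa>0$ be small, and let $r_j$ be the power of $2$ in
$[\kappa\rho_j,2\kappa\rho_j)$. Denote by $Q_z$ and $U_z$ the corresponding sets from
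Proposition \ref{P1}, centered at $z$. If $\kappa$ is small enough, then
$U_z\subset\{\|w-z\|_z<1/10\}$. Let $R\subset Q_z$ be a box with center $c$ and scale $r$. We
have $r\leq r_1\leq C\kappa\theta(c)$, with $C=C(n)$. So $t=r/(C\kappa)$ is at most
$\theta(c)$, and
\[
|v|_{c,t}=\max(\|v\|_c,|v|/t)\approx\kappa\max_j\frac{|v_j|}{\min(r,r_j)},
\]
with constants independent of $\kappa$. We now fix $\kappa=\kappa(n)$ so small that this
forces $3R\subset D(c,t)$. Then $|D(c,t)|\lesssim|R|$, and therefore
$\osc(\varphi,3R)\lesssim G_\varphi(c,t)\leq M_\eta$. Thus Proposition \ref{P1} applies on
$Q_z$, with $M\lesssim M_\eta$.

Each $Q_z$ contains a ball about $z$ in the norm $\|\cdot\|_z$, of a radius that depends only
on $n$. The covering theorem for slowly varying norms
(\cite[Lemma 1.4.9 and Theorem 1.4.10]{Hor}) provides points $z_\nu$ for which the sets
$U_\nu=U_{z_\nu}$ are locally finite, with overlap bounded in terms of $n$. It also provides a
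smooth partition of unity $(\chi_\nu)$ on $\D$, with $\chi_\nu$ supported in
$Q_\nu=Q_{z_\nu}$ and $|d\chi_\nu(v)|\lesssim\|v\|_w$ at each point $w$.

For $f\in K^2_{(0,q)}(\D)$, let $s_\nu$ be the minimal solution of
$\dbar s_\nu=\dbar(\varphi f)$ on $Q_\nu$. It depends linearly on $f$. By Proposition \ref{P1}
and bounded overlap,
\begin{equation}\label{sum}
\sum_\nu\|s_\nu\|^2_{L^2(Q_\nu)}\lesssim M_\eta^2\|f\|^2.
\end{equation}
Put $s=\sum\chi_\nu s_\nu$ and $\alpha=\sum\dbar\chi_\nu\wedge s_\nu$. Then
$\alpha=\dbar s-\dbar(\varphi f)$ is closed, and
\begin{equation}\label{patch}
\mu(\dbar(\varphi f))\leq\|s\|+\mu(\alpha)\lesssim M_\eta\|f\|+\mu(\alpha).
\end{equation}
Where $\delta<\eta$, we have $\theta=\tau_{q+1}$. So $|d\chi_\nu(v)|^2\lesssim g^q(v)$ there,
by Lemma \ref{L2}(c). Lemma \ref{L1}(a) and \eqref{sum} give
\begin{equation}\label{error}
\int_{\{\delta<\eta\}}|\alpha|_*^2\lesssim M_\eta^2\|f\|^2.
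\end{equation}

If $\eta=\infty$, then \eqref{patch}, \eqref{error}, and Lemma \ref{L1}(b) show that
$H^q_\varphi$ is defined on all of $K^2_{(0,q)}(\D)$, with $\|H^q_\varphi\|\lesssim M_\infty$.
If $\eta<\infty$, let $(f_i)$ be a weakly null sequence in the unit ball of
$K^2_{(0,q)}(\D)$. The maps $f\mapsto s_\nu$ are bounded and linear, and the cover is locally
finite. So the corresponding forms $\alpha_i$ tend to zero weakly on compact subsets of $\D$.
Lemma \ref{L1}(c), with $L=\{\delta\geq\eta\}$, and \eqref{error} give
$\limsup\mu(\alpha_i)\lesssim M_\eta$. By \eqref{patch},
$\limsup\|H^q_\varphi f_i\|\lesssim M_\eta$. Hence $\|H^q_\varphi\|_e\lesssim M_\eta$.
\end{proof}

\section{Proof of Corollary \ref{C2}}\label{S5}

We have $[\varphi,P_q]=H^q_\varphi P_q-(H^q_{\overline\varphi}P_q)^*$. These two terms are the
off-diagonal blocks of the commutator with respect to $K^2_{(0,q)}(\D)$ and its orthogonal
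complement. So the norm of the commutator is comparable to
$\|H^q_{\re\varphi}\|+\|H^q_{\im\varphi}\|$, and likewise for the essential norm. By Theorem
\ref{T2}, it remains to show that for real $\varphi$, the mean oscillation over $D=D(z,t)$ is
comparable to $G_\varphi(z,t)$.

The mean oscillation is at least $G_\varphi(z,t)$, since constants are holomorphic.
Conversely, let $h$ be holomorphic and square integrable on $D$, and put $h_0=h-h(z)$. Because
$D$ is convex and circular about $z$, both $h_0$ and $h_0^2$ have mean zero over $D$. So in
$L^2(D)$,
\[
\|\re h_0\|=\|\im h_0\|\leq\|\im h\|\leq\|\varphi-h\|.
\]
It follows that
\[
\|\varphi-\langle\varphi\rangle_D\|\leq\|\varphi-\re h(z)\|
\leq\|\varphi-\re h\|+\|\re h_0\|\leq2\|\varphi-h\|.
\]
Taking the infimum over $h$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{Semicontinuity problems in the calculus of
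variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{APS} M.~Andersson, M.~Passare, and R.~Sigurdsson, \emph{Complex convexity and
analytic functionals}, Progress in Mathematics 225, Birkh\"auser, 2004.

\bibitem{BC} B.~Berndtsson and Ph.~Charpentier, \emph{A Sobolev mapping property of the
Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{CSS1} M.~\c{C}elik, S.~\c{S}ahuto\u{g}lu, and E.~J. Straube, \emph{Compactness of
Hankel operators with continuous symbols on convex domains}, arXiv:2005.14323.

\bibitem{CSS2} M.~\c{C}elik, S.~\c{S}ahuto\u{g}lu, and E.~J. Straube, \emph{A sufficient
condition for compactness of Hankel operators}, arXiv:2011.02656.

\bibitem{CLMS} R.~Coifman, P.-L. Lions, Y.~Meyer, and S.~Semmes, \emph{Compensated
compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{CRW} R.~Coifman, R.~Rochberg, and G.~Weiss, \emph{Factorization theorems for Hardy
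spaces in several variables}, Ann. of Math. \textbf{103} (1976), 611--635.

\bibitem{CuS} \v{Z}.~\v{C}u\v{c}kovi\'{c} and S.~\c{S}ahuto\u{g}lu, \emph{Essential norm
estimates for Hankel operators on convex domains in $\C^2$}, Math. Scand. \textbf{120}
(2017), 305--316.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book,
2012.

\bibitem{Haj} P.~Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential
Anal. \textbf{5} (1996), 403--415.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~Tyson, \emph{Sobolev spaces
on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I},
second edition, Springer, 1990.

\bibitem{JN} F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm.
Pure Appl. Math. \textbf{14} (1961), 415--426.

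\bibitem{Li} H.~Li, \emph{Hankel operators on the Bergman spaces of strongly pseudoconvex
domains}, Integral Equations Operator Theory \textbf{19} (1994), 458--476.

\bibitem{Lu} D.~Luecking, \emph{Characterizations of certain classes of Hankel operators on
the Bergman spaces of the unit disk}, J. Funct. Anal. \textbf{110} (1992), 247--271.

\bibitem{NPZ} N.~Nikolov, P.~Pflug, and W.~Zwonek, \emph{Estimates for invariant metrics on
$\C$--convex domains}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6245--6256.

\bibitem{Str} E.~J. Straube, \emph{Lectures on the $L^2$--Sobolev theory of the
$\dbar$--Neumann problem}, European Mathematical Society, 2010.

\bibitem{Uch} A.~Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku
Math. J. \textbf{30} (1978), 163--171.

\bibitem{WYZ} Q.~Wang, Y.~Yuan, and X.~Zhang, \emph{Analytic discs and compactness of the
$\dbar$--Neumann operator}, arXiv:2609.01561.

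\bibitem{Z1} A.~Zimmer, \emph{Compactness of the $\dbar$--Neumann problem on domains with
bounded intrinsic geometry}, arXiv:2008.05953.

\bibitem{Z2} A.~Zimmer, \emph{Hankel operators on domains with bounded intrinsic geometry},
arXiv:2105.15011.

\end{thebibliography}

\end{document}
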